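\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{corA}{Corollary A}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bg}{\bar g}
\newcommand{\bn}{\bar\nabla}
\newcommand{\bD}{\bar\Delta}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\Cie}{\mathcal{C}_{\mathrm{ie}}}

\begin{document}

\title[Curvature bounds under conical Ricci de Turck flow]
{Ricci and Scalar Curvature Bounds under Conical Ricci de Turck Flow via Barriers}
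\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kr\"oncke, Marxen and Vertman showed that the Ricci de Turck flow of a space
with isolated conical singularities keeps the weighted regularity of the Ricci
tensor and, if the cone is strongly stable, the positivity of scalar curvature.
We give short proofs of both theorems, using no conical heat kernel and no
parametrix. The Ricci tensor is controlled by a maximum principle for the $L^2$
norm over cross sections, together with the Euclidean heat kernel. The scalar
curvature is controlled by a single barrier, and strong stability turns out to
be unnecessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

The Ricci flow $\p_t g(t)=-2\Ric(g(t))$ is only weakly parabolic. For analytic
purposes one fixes a background metric $h$ and passes to the Ricci de Turck flow
\begin{equation}\label{RDT}
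\begin{split}
&\p_t g(t)=-2\Ric(g(t))+\mathcal L_W g(t),\qquad g(0)=g,\\
&W^k=g(t)^{ij}\bigl(\Gamma_{ij}^k(g(t))-\Gamma_{ij}^k(h)\bigr).
\end{split}
\end{equation}
Vertman \cite{Ver} solved \eqref{RDT} on spaces with conical singularities, in
such a way that the singularities persist. His construction allows both $W$ and
the Ricci tensor to be unbounded at the tip, so curvature bounds do not follow
from the usual maximum principle. The subject of this note is the two main
theorems of Kr\"oncke, Marxen and Vertman \cite{KMV}, which supply such bounds.
Throughout, the dimension is at least four.

\begin{thm}\label{main-ricci}
Suppose that the cone is strictly tangentially stable or is an orbifold cone.
Then along a conical Ricci de Turck flow the Ricci tensor retains its initial
weighted H\"older regularity. If $\Ric(g)$ is bounded, then $\Ric(g(t))$ is
bounded, uniformly on the time interval $[0,T]$ of the flow.
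\end{thm}

The precise statement is Theorem \ref{ricci}. The Appendix restates it in the
notation of \cite[Theorem 7.10]{KMV}.\footnote{Statement numbers refer to the
arXiv version of \cite{KMV}.} For the assertion on boundedness we need no
H\"older condition on $\Ric(g)$.

\begin{thm}\label{main-scalar}
Every conical Ricci de Turck flow preserves nonnegativity of the scalar
curvature. If the initial scalar curvature is nonnegative and positive
somewhere, then the scalar curvature is positive everywhere for $t>0$.
\end{thm}

In \cite[Theorem 8.1]{KMV} this is proved under strong tangential stability, for
metrics that approach their cone to order $\gamma>3$. We need neither
assumption. As in \cite{KMV}, the existence of the flow is taken from
\cite{Ver,KV}.

\medskip

The proof in \cite{KMV} starts from the mapping properties of the conical heat
kernel of \cite{Ver}. It builds a solution operator for an equation with
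time-dependent coefficients, by gluing boundary and interior parametrices as in
\cite{BV} and summing a Neumann series. A uniqueness argument then identifies
the solution with the Ricci tensor, and the second theorem is deduced from the
first.

We estimate the given flow directly. Stability of the cone makes the $L^2$ norm
of a tensor over the cross sections a subsolution of an equation in one space
variable, for which powers of the radius are barriers. The part of the tensor
that escapes this argument solves a heat equation on Euclidean space. The
resulting estimate, Proposition \ref{model}, is applied first to the metric and
then to its Ricci tensor. The proof of Theorem \ref{main-scalar} is independent
of all this. Beyond the maximum principle, the only analytic results we quote
are local Schauder estimates and interpolation inequalities on smooth domains.

\medskip

The individual devices are not new. Differential inequalities for $L^2$ norms
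over cross sections go back to Carleman \cite{Car}. Adding a small barrier to
keep an extremum away from a singularity is the Phragm\'en--Lindel\"of argument,
used for cone metrics by Jeffres \cite{Jef}. Our Euclidean computation is the
usual heat kernel proof of a pointwise Schauder estimate.

Flows that keep a conical singularity were studied on surfaces by Yin
\cite{Yin} and by Mazzeo, Rubinstein and Sesum \cite{MRS}, and near Ricci-flat
metrics by Kr\"oncke and Vertman \cite{KV}. One can also let the flow smooth the
singularity. For scalar curvature bounds in that setting see Shi and Tam
\cite{ST}, Lee and Tam \cite{LT} and Burkhardt-Guim \cite{BG}.

\section{Geometric preliminaries on conical singularities}

Let $M$ be the interior of a compact connected manifold with connected boundary
$F$, where $n=\dim F\ge3$. Finitely many singularities are treated in the same
way. On a collar $\cC(F)=(0,1)_x\times F$ fix a Ricci-flat cone metric
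$\bg=dx^2+x^2g_F$, with Levi-Civita connection $\bn$. Pointwise norms on
$\cC(F)$ refer to $\bg$, and Laplacians have the nonnegative sign.

\begin{defn}
A smooth metric $g$ on $M$ is conical of order $\gamma>0$ if
$|\bn^j(g-\bg)|\le C_jx^{\gamma-j}$ near $x=0$ for all $j\ge0$.
\end{defn}

We fix such a metric. Let $\cP$ be the finite-dimensional space of
$\bn$-parallel symmetric $2$-tensors on $\cC(F)$. A positive definite element of
$\cP$ is a metric with Levi-Civita connection $\bn$, and hence is Ricci-flat.

\section{Weighted spaces and local estimates}

Parallel transport along rays identifies a tensor on $\cC(F)$ with a function of
$x$ whose values are sections of a fixed Euclidean bundle over $F$. Fix $T>0$.
For $0<r\le\min\{1/8,\sqrt T\}$ and $s\in[0,T]$ put
\[
Z_r(s)=[r,2r]\times F\times\bigl([s-r^2,s+r^2]\cap[0,T]\bigr).
\]
Norms on this cylinder are always computed in the rescaled variables
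$(x/r,z,t/r^2)$, $z\in F$. We use the parabolic norms $C^j$ and $C^{k,\alpha}$
of \cite{LSU}, with $k\ge0$ and $0<\alpha<1$. By $L^2$ we mean the supremum in
time of the spatial $L^2$ norm. An estimate in $C^\infty$ is an estimate in
every $C^j$, with a constant depending on $j$.

\begin{defn}
Let $E$ be one of these norms and $\delta\in\R$. A symmetric $2$-tensor $u$,
locally of class $E$ on $M\times[0,T]$, belongs to $\X_\delta(E)$ if there is a
bounded map $P:[0,T]\to\cP$ with
\[
\|u-P(s)\|_{E(Z_r(s))}\le Cr^\delta\qquad\text{for all } r,s.
\]
\end{defn}

For $\delta\le0$ we may and do take $P=0$. For $\delta>0$ the map $P$ is unique,
and we call it the \emph{tip value} of $u$. Comparing two cylinders with
$r^2=|s-s'|$ gives
\begin{equation}\label{tip}
|P(s)-P(s')|\le C|s-s'|^{\delta/2}.
\end{equation}
Tensors on $M$ are regarded as constant in time.

\begin{lem}\label{interp}
If tensors on the cylinders $Z_r(s)$ are $O(r^{-N})$ in $C^\infty$ and
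$O(r^\delta)$ in $L^2$, then they are $O(r^\beta)$ in $C^\infty$ for every
$\beta<\delta$. In particular
$\X_{-N}(C^\infty)\cap\X_\delta(L^2)\subset\X_\beta(C^\infty)$.
\end{lem}

\begin{proof}
Given $j$ and $\theta\in(0,1)$, the interpolation inequality
$\|v\|_{C^j}\le C\|v\|_{L^2}^{1-\theta}\|v\|_{C^J}^{\theta}$ holds on the
rescaled cylinders for large $J$. Take $\theta$ small.
\end{proof}

\begin{lem}\label{schauder}
Let $B'\Subset B\subset\R^{n+1}$ be balls and $I=[0,\tau]$, $1\le\tau\le3$. Let
$\mathcal A=-A^{ij}\p_i\p_j+b^i\p_i+c$ act on vector-valued functions, with
$A^{ij}$ scalar and uniformly positive definite, and with all coefficients
bounded in $C^\infty(B\times I)$. Let $E=C^{k,\alpha}$, or $E=C^0$ and $k=0$.
Then smooth functions $v$ satisfy
\[
\|v\|_{E(B'\times I)}\le C\bigl(\|v\|_{L^2(B\times I)}
+\|(\p_t+\mathcal A)v\|_{C^{k+2}(B\times I)}+\|v(0)\|_{E(B)}\bigr).
\]
The last term can be omitted if $\tau\ge2$ and $I$ is replaced by $[1,\tau]$ on
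the left.
\end{lem}

\begin{proof}
The last assertion and the case $k\ge2$ are the classical local Schauder
estimates \cite[Chapters IV and VII]{LSU}. For $k\le1$, shrink $B$ slightly,
extend the coefficients to $\R^{n+1}$, and solve $(\p_t+\mathcal A)v_1=0$ with a
cutoff of $v(0)$ as initial value. The solution map is bounded in $C^0$, by the
maximum principle for $|v_1|^2$, and in $C^{2,\alpha}$, by Schauder's estimate.
By interpolation it is bounded in $E$. Since $v-v_1$ vanishes initially near
$\overline{B'}$, the case $k=2$ applies to it.
\end{proof}

\section{Tangential stability of the Lichnerowicz Laplacian}

The Lichnerowicz Laplacian of the cone has the form
\begin{equation}\label{cone}
\bD_L=-\p_x^2-\frac nx\,\p_x+\frac{\square_L}{x^2}.
\end{equation}
Here $\square_L$ is a self-adjoint elliptic operator on $F$. It preserves
trace-free tensors and acts on pure trace tensors as the Laplacian of $F$; see
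\cite[\S2]{Ver}. The cone is \emph{(strictly) tangentially stable} if
$\square_L$ is nonnegative (positive) on trace-free tensors. The flows of
\cite{KMV} are constructed in the following two cases.

\begin{itemize}
\item[(S)] The cone is strictly tangentially stable. Then $\ker\square_L=\R\bg$.
Parallel tensors lie in this kernel, so $\cP=\R\bg$.
\item[(O)] The cone is an orbifold cone, $F=\mathbb S^n/\Gamma$. Tensors lift to
$\Gamma$-invariant tensors on a punctured ball in $\R^{n+1}$, and $\cP$ consists
of the invariant constant tensors.
\end{itemize}

In either case let $\lambda$ be the least positive eigenvalue of $\square_L$,
and define $\mu>0$ by
\[
\mu(\mu+n-1)=\lambda .
\]
A nonzero $\bD_L$-harmonic tensor that is homogeneous of degree $\beta$ gives
the eigenvalue $\beta(\beta+n-1)$. On a Ricci-flat manifold the Hessian of a
harmonic function is $\Delta_L$-harmonic. Thus $\bn^2x^{1-n}$, of degree $-n-1$,
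gives the eigenvalue $2(n+1)$, and
\begin{equation}\label{mu2}
\mu\le2 .
\end{equation}

\section{Existence and smoothness of the conical flow}

Let the background metric $h$ be uniformly equivalent to $g$ and belong to
$\X_\gamma(C^2)\cap\X_0(C^\infty)$. For example, $h=g$ is allowed.

\begin{defn}
A conical flow is a solution of \eqref{RDT} on $M\times[0,T]$ which is uniformly
equivalent to $g$ and belongs to $\X_\ve(C^{2,\alpha})$ for some $\ve,\alpha>0$.
We write $\bg_t$ for its tip value and $\bar h$ for that of $h$.
\end{defn}

The next result is quoted in the form given in \cite[Theorem 5.1]{KMV}. It
provides the flows to which our theorems apply and plays no part in the
estimates. The spaces $\cH$ are recalled in the Appendix, where we also check
that these flows are conical.

\begin{thm}[\cite{Ver,KV}]\label{exist}
Assume \textup{(S)} or \textup{(O)}, and let $g$ be $(\alpha,\gamma,k+1)$
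H\"older regular in the sense of \cite[Definition 3.6]{KMV}. Let $h=g$, or let
$h$ be a conical Ricci-flat metric with $g-h$ sufficiently small in
$\cH^{k+2,\alpha}_\gamma$. Then, for some $T>0$ and
$\gamma_0,\gamma_1\in(0,\gamma)$, equation \eqref{RDT} has a solution in
$\cH^{k+2,\alpha}_{\gamma_0,\gamma_1}$.
\end{thm}

\begin{lem}\label{smooth}
A conical flow is smooth on $M\times[0,T]$ and belongs to $\X_\ve(C^\infty)$ for
some $\ve>0$.
\end{lem}

\begin{proof}
Equation \eqref{RDT} is invariant under parabolic rescaling. In coordinates on a
rescaled cylinder it reads $(\p_t-g(t)^{ij}\p_i\p_j)g(t)_{kl}=Q_{kl}$, where $Q$
is a smooth function of the $1$-jet of $g(t)$ and the $2$-jet of $h$. The
rescaled metrics $g$ and $h$ are bounded in $C^\infty$. So the scalar Schauder
estimates, which hold up to $t=0$, improve a uniform $C^{k,\alpha}$ bound with
$k\ge2$ to a uniform $C^{k+1,\alpha}$ bound. Hence $g(\cdot)\in\X_0(C^\infty)$,
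and Lemma \ref{interp} applies.
\end{proof}

\section{Evolution of Ricci and scalar curvature}

Operators and curvatures without a bar refer to $g(t)$, and $R$ is the scalar
curvature. The variation of $\Ric$ is linear in $\p_tg$. The term $-2\Ric$
contributes $-\Delta_L\Ric$, as under the Ricci flow \cite[Chapter 6]{CK}. The
term $\mathcal L_Wg$ contributes $\mathcal L_W\Ric$, by naturality under local
diffeomorphisms. The same reasoning applies to $R$. With
$L:=\Delta_L-\mathcal L_W$ we get
\begin{equation}\label{evol}
(\p_t+L)\Ric=0,\qquad (\p_t+\Delta-W)R=2|\Ric|^2 .
\end{equation}

Let $\bD_t$ be the Lichnerowicz Laplacian of $\bg_t$, and suppose that
$g(\cdot)\in\X_\ve(C^\infty)$ with $0<\ve<\min\{\gamma,2\}$. After rescaling,
$\Ric$, $W$, $\bn W$ and the coefficients of $L-\bD_t$ are smooth functions of
the $2$-jets of $g(t)$ and $h$. They vanish at $(\bg_t,\bar h)$, because both of
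these metrics have connection $\bn$. Therefore
\begin{align}
&\Ric\in\X_{\ve-2}(C^\infty),\qquad |W|\le Cx^{\ve-1},\label{apriori}\\
&|(L-\bD_t)u|\le Cx^{\ve-2}\bigl(|u|+x|\bn u|+x^2|\bn^2u|\bigr).\label{error}
\end{align}
Moreover, $r^2L$ has coefficients bounded in $C^\infty(Z_r(s))$.

\section{Regularity of Ricci curvature along the conical flow}

In this section $g(t)$ is a conical flow, and (S) or (O) holds. In case (S) we
have $\bg_t=a(t)\bg$, with $a$ positive and continuous, and
$\bD_t=a(t)^{-1}\bD_L$. In case (O) we have $\bD_t=-\bg_t^{\,ij}\p_i\p_j$ on
Cartesian components. In both cases $\bD_t$ annihilates $\cP$.

\subsection{An estimate on the model cone}

\begin{prop}\label{model}
Let $-2<\delta<\mu$, and let $u\in\X_{-p}(C^\infty)$ for some $p\in[0,2)$.
Suppose that $u(0)\in\X_\delta(C^0)$ and that
$f:=(\p_t+\bD_t)u=O(x^{\sigma-2})$ for some $\sigma>\delta$. Then
$u\in\X_\delta(L^2)$.
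\end{prop}

\begin{proof}
After multiplying by a cutoff function we may assume that $u$ is supported in
$\{x\le1/2\}$. We may also assume $\sigma\le\delta+2$. It suffices to show that
\[
\|u(x,\cdot,t)-P(t)\|_{L^2(F)}\le Cx^\delta,
\]
where $P=0$ if $\delta\le0$, and $P:[0,T]\to\cP$ satisfies \eqref{tip} if
$\delta>0$.

\medskip
\emph{Step 1: a barrier on the cross sections.} This step is only needed in case
(S). Write $u=w(x,t)\bg+u_\perp$, with $u_\perp$ orthogonal to $\bg$ in
$L^2(F)$, and put $\phi(x,t)=\|u_\perp\|_{L^2(F)}$. Where $\phi>0$, the
Cauchy--Schwarz inequality gives $|\p_x\phi|\le\|\p_xu_\perp\|$, and hence
$\phi\,\p_x^2\phi\ge\langle\p_x^2u_\perp,u_\perp\rangle$. Also
$\langle\square_Lu_\perp,u_\perp\rangle\ge\lambda\phi^2$. Pairing the equation
with $u_\perp$ and using \eqref{cone}, we find at such points
\[
D\phi\le Cx^{\delta-2},\qquad
D:=a(t)\p_t-\p_x^2-\frac nx\,\p_x+\frac{\lambda}{x^2}.
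\]
Since $n\ge3$,
\[
Dx^\beta=\bigl(\lambda-\beta(\beta+n-1)\bigr)x^{\beta-2}>0
\qquad\text{for }-2\le\beta<\mu .
\]
Choose $K$ so large that $D\phi\le D(Kx^\delta)$ where $\phi>0$, and
$\phi\le Kx^\delta$ at $t=0$. For $\eta>0$ the function
$\psi=\phi-Kx^\delta-\eta x^{-2}$ is negative at $t=0$, for $x\ge1/2$, and near
$x=0$ because $p<2$. At a positive maximum we would have $\phi>0$ and $D\psi>0$,
which contradicts the choice of $K$. Letting $\eta\to0$ gives
$\phi\le Kx^\delta$.

\medskip
\emph{Step 2: the Euclidean part.} In case (S), regard $w$ as a radial function
of $y\in\R^{n+1}$ and replace $f$ by its corresponding component. In case (O),
let $w$ be the lift of $u$. In both cases
\[
(\p_t-A^{ij}(t)\p_i\p_j)w=f\qquad\text{for } y\ne0,
\]
with $A$ continuous and positive definite. This equation holds across $y=0$ in
the sense of distributions. Indeed, the boundary terms on $|y|=r$ are
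$O(r^{n-1-p})$, and $f$ is integrable since $\sigma-2>-4\ge-n-1$. Taking Fourier
transforms, we obtain
\begin{equation}\label{duhamel}
w(t)=G_{s,t}\,w(s)+\int_s^tG_{\theta,t}\,f(\theta)\,d\theta
\qquad(0\le s<t\le T),
\end{equation}
where $G_{s,t}$ is convolution with the Gaussian of covariance $2\int_s^tA$.
Write $G=G_{s,t}$ and $\tau=t-s$. The covariance is comparable to $\tau$ times
the identity. So if $|\varphi|\le|y|^\beta$ with $\beta>-n-1$, then by scaling
\begin{equation}\label{gauss}
|\p^jG\varphi(y)|\le C\tau^{-j/2}(|y|+\sqrt\tau)^\beta,\qquad j=0,1,2.
\end{equation}
If $\delta\le0$, then \eqref{duhamel} with $s=0$ and \eqref{gauss} already give
\[
|w(y,t)|\le C|y|^\delta
+C|y|^\delta\int_0^T\tau^{(\sigma-\delta)/2-1}\,d\tau\le C|y|^\delta .
\]

Now let $\delta>0$. If $\varphi$ is radial in case (S), or $\Gamma$-invariant in
case (O), then so is $G\varphi$. When $\mu>1$ this forces $\p G\varphi(0)=0$.
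For radial functions that is clear. In case (O), a nonzero linear Taylor term
would be an invariant harmonic tensor of degree one, and would give the
eigenvalue $n<\lambda$ of $\square_L$. Thus \eqref{mu2}, \eqref{gauss} and
Taylor's theorem yield, whatever the value of $\mu$,
\begin{equation}\label{osc}
|G\varphi(y)-G\varphi(0)|\le C
\begin{cases}
|y|^\mu\,\tau^{(\beta-\mu)/2},& |y|^2\le\tau,\\
|y|^\beta+\tau^{\beta/2},& |y|^2\ge\tau .
\end{cases}
\end{equation}
Let $P(t)$ be the value at $y=0$ of the right-hand side of \eqref{duhamel} with
$s=0$, and let $P(0)$ be the tip value of $w(0)$. The map $P$ is bounded by
\eqref{gauss}. It takes values in $\cP$, if in case (S) we identify a constant
$c$ with $c\bg$. Apply \eqref{osc} to $w(0)-P(0)$ with $\beta=\delta$, and to
$f$ with $\beta=\delta-2$. Since $0<\delta<\mu\le2$,
\begin{align*}
|w(y,t)-P(t)|&\le C|y|^\delta+C\int_0^{|y|^2}\tau^{\delta/2-1}\,d\tau
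+C|y|^\mu\int_{|y|^2}^\infty\tau^{(\delta-\mu)/2-1}\,d\tau\\
&\le C|y|^\delta .
\end{align*}
Finally, let $y\to0$ in \eqref{duhamel} with arbitrary $s$. Using \eqref{gauss}
for $w(s)-P(s)$ and for $f$, we get $|P(t)-P(s)|\le C(t-s)^{\delta/2}$.
\end{proof}

\subsection{Improving the weight of the metric}

\begin{prop}\label{metric}
We have $g(\cdot)\in\X_\ve(C^\infty)$ for every $\ve<\min\{\gamma,\mu\}$.
\end{prop}

\begin{proof}
By Lemma \ref{smooth} this holds for some such $\ve>0$. Denote the right-hand
side of \eqref{RDT} by $\mathcal R(g(t),h)$. It depends on $h$ only through its
connection, so $\mathcal R(\cdot,\bar h)=\mathcal R(\cdot,\bg_t)$. This map
vanishes at $\bg_t$, and its linearization there is $-\bD_t$. Taylor expansion
in the rescaled $2$-jets gives
\[
\mathcal R(g(t),h)=-\bD_t\bigl(g(t)-\bg_t\bigr)+O(x^{2\ve-2})+O(x^{\gamma-2}).
\]
As $\bD_t\bg_t=0$, this says that
$(\p_t+\bD_t)g(t)=O(x^{\min\{2\ve,\gamma\}-2})$. By Proposition \ref{model} and
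Lemma \ref{interp}, we may replace $\ve$ by any number below
$\min\{2\ve,\gamma,\mu\}$. Finitely many repetitions prove the claim.
\end{proof}

\subsection{Weighted regularity of the Ricci tensor}

Fix $-2<\delta<\min\{\gamma,\mu\}$, and let $E=C^0$ or $E=C^{k,\alpha}$.

\begin{prop}\label{linear}
Let $u\in\X_{-p}(C^\infty)$ for some $p\in[0,2)$, and suppose that
$(\p_t+L)u=O(x^{\sigma-2})$ for some $\sigma>\delta$. If $u(0)\in\X_\delta(E)$,
then $u\in\X_\delta(E)$.
\end{prop}

\begin{proof}
Choose $\ve$ with $\max\{\delta,0\}<\ve<\min\{\gamma,\mu\}$. By Proposition
\ref{metric}, estimate \eqref{error} holds with this $\ve$. So if
$u\in\X_\beta(C^\infty)$ with $-2<\beta\le0$, then
\[
(\p_t+\bD_t)u=O(x^{\min\{\sigma,\,\beta+\ve\}-2}).
\]
Start with $\beta=-p$. As long as $\beta+\ve\le\delta$, Proposition \ref{model}
and Lemma \ref{interp} allow us to replace $\beta$ by $\min\{\beta+\ve/2,0\}$.
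After finitely many steps we have $\beta+\ve>\delta$. One more application of
Proposition \ref{model} then gives $u\in\X_\delta(L^2)$. Let $P$ be the
associated map.

It remains to pass from $L^2$ to $E$. For small $r$, enlarge $Z_r(s)$ to the
cylinder $r/2\le x\le4r$, $s-2r^2\le t\le s+r^2$, with $t\in[0,T]$. There
$v=u-P(s)$ is $O(r^\delta)$ in $L^2$, by \eqref{tip}. If the cylinder meets
$t=0$, then $v(0)$ is likewise $O(r^\delta)$ in $E$. By \eqref{error},
\[
r^2(\p_t+L)v=r^2(\p_t+L)u-r^2(L-\bD_t)P(s)=O(r^{\min\{\sigma,\ve\}})
\]
pointwise. This tensor is also $O(r^{-p})$ in $C^\infty$, so by Lemma
\ref{interp} it is $O(r^\delta)$ in $C^\infty$. Lemma \ref{schauder} now gives
$\|v\|_{E(Z_r(s))}\le Cr^\delta$.
\end{proof}

The following is the explicit form of Theorem \ref{main-ricci}. The assertion on
bounded Ricci curvature is the case $\delta=0$, $E=C^0$.

\begin{thm}\label{ricci}
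Let $g(t)$, $t\in[0,T]$, be a conical flow, and assume \textup{(S)} or
\textup{(O)}. Let $-2<\delta<\min\{\gamma,\mu\}$, and let $E=C^0$ or
$E=C^{k,\alpha}$. If $\Ric(g)\in\X_\delta(E)$, then
$\Ric(g(\cdot))\in\X_\delta(E)$.
\end{thm}

\begin{proof}
By \eqref{evol} and \eqref{apriori}, Proposition \ref{linear} applies to
$u=\Ric$.
\end{proof}

\section{Positivity of scalar curvature along the conical flow}

No stability is assumed in this section. Theorem \ref{main-scalar} is the case
$c=0$ of the next result.

\begin{thm}\label{scalar}
Let $g(t)$, $t\in[0,T]$, be a conical flow with $R\ge c$ at $t=0$, where
$c\in\R$. Then $R\ge c$ on $M\times[0,T]$. If in addition $R>c$ somewhere at
$t=0$, then $R>c$ on $M\times(0,T]$.
\end{thm}

\begin{proof}
Take $\ve$ as in \eqref{apriori} and fix $q\in(2-\ve,2)$. Then $R=o(x^{-q})$
uniformly in $t$, and $0<q<n-1$. For $s\in[0,T]$ define $\rho>0$ by
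$\rho^2=\bg_s(x\p_x,x\p_x)$. It is comparable to $x$. From
$\bn(x\p_x)=\mathrm{id}$ we get $|d\rho|_{\bg_s}=1$ and $\bn^2\rho^2=2\bg_s$, so
that $\Delta_{\bg_s}\rho^{-q}=q(n-1-q)\rho^{-q-2}$. With
$\mathcal D=\p_t+\Delta-W$, it follows that
\[
\mathcal D\rho^{-q}
=\Bigl(q(n-1-q)+O\bigl(|\bg_t-\bg_s|+x^\ve\bigr)\Bigr)\rho^{-q-2}.
\]
By \eqref{tip} there are $x_0,\tau>0$, independent of $s$, such that this is
positive for $x\le x_0$ and $|t-s|\le\tau$. Extend $\rho$ from $\{x\le1/2\}$ to
a positive smooth function on $M$. The complement of $\{x<x_0\}$ is compact. So
for large $K$ the function $b=e^{Kt}\rho^{-q}$ satisfies $\mathcal Db>0$ on
$M\times I$, where $I=[s,s+\tau]\cap[0,T]$.

Suppose that $R\ge c$ at time $s$, and let $\eta>0$. The function
$\psi=R-c+\eta b$ is positive at time $s$ and tends to $+\infty$ at the tip,
uniformly on $I$. If it had a zero in $M\times I$, there would be an earliest
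one, and at that point $\mathcal D\psi\le0$. But \eqref{evol} gives
$\mathcal D\psi=2|\Ric|^2+\eta\,\mathcal Db>0$. Letting $\eta\to0$, we obtain
$R\ge c$ on $M\times I$. Finitely many such intervals cover $[0,T]$.

The last assertion is the strong maximum principle for the nonnegative
supersolution $R-c$ on the connected manifold $M$.
\end{proof}

\section*{Appendix: Comparing the H\"older spaces}

We translate Theorem \ref{ricci} into the notation of \cite[\S3]{KMV}. Let
$\Cie^\alpha$, with norm $\|\cdot\|_\alpha$, be the parabolic H\"older space for
the distance of $g$. Let $\mathcal V_b$ stand for the vector fields $x\p_x$ and
$\p_z$. A section $u$ lies in $(\Cie^{k,\alpha})_\kappa$ if
\begin{equation}\label{kmv}\tag{A.1}
\|x^{-\kappa}v\|_\alpha+\|x^{-\kappa-\alpha}v\|_\infty<\infty
\qquad\text{for } v=\mathcal V_b^j(x^2\p_t)^lu,\quad j+2l\le k .
\end{equation}
For $\kappa>-\alpha$, the space $(\Cie^{k,\alpha})^b_\kappa$ requires
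$u\in\Cie^\alpha$ and imposes \eqref{kmv} only for $j+2l\ge1$. For
$\kappa\le-\alpha$ the two spaces are identified. We take these spaces to be
defined by finiteness of their norms, and on an orbifold cone we use Cartesian
components.

The space $\cH^{k,\alpha}_{\kappa_0,\kappa_1}$ puts the weight $\kappa_0$ on the
trace-free part with respect to $g$, and $\kappa_1$ on the pure trace part. The
$b$-version is used for the pure trace part, and in the orbifold case for both
parts. One writes $\cH^{k,\alpha}_\kappa$ if the two weights are equal.

Let $\delta=\kappa+\alpha\le\gamma$. Two points near the tip either lie close
together in one cylinder $Z_r(s)$, or their parabolic distance bounds both of
their $x$-coordinates up to a constant. Hence the norm in \eqref{kmv} is finite
exactly when $v=O(r^\delta)$ in $C^{0,\alpha}(Z_r(s))$. In the same way, by
\eqref{tip}, the condition $u\in\Cie^\alpha$ on a component of $b$-type means
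$u\in\X_\alpha(C^{0,\alpha})$. For $\delta>0$, integrating the bounds on the
first derivatives of such a component produces its tip value. Finally, the
decompositions defined by $g$ and by $\bg$ differ by $O(x^\gamma)$, with all
rescaled derivatives. This gives two inclusions.

\begin{itemize}
\item[(i)] A tensor in $\cH^{k,\alpha}_\kappa$ lies in $\X_\delta(C^{k,\alpha})$
if $k=2$, or if $k\ge1$ and it is independent of time.
\item[(ii)] A tensor in $\X_\delta(C^{k,\alpha})$ lies in
$\cH^{k,\alpha}_\kappa$, provided that, when $0<\delta<\alpha$, its components
of $b$-type also lie in $\X_\alpha(C^{0,\alpha})$.
\end{itemize}

By (i), the backgrounds in Theorem \ref{exist} are of the kind we allow, and the
flows are conical. The exponents $\mu_0,\mu_1$ of \cite{KMV} are the least
positive indicial roots on trace-free and on pure trace tensors, so
$\mu=\min\{\mu_0,\mu_1\}$.\footnote{The formula for $\mu_i$ in \cite[\S5]{KMV}
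has $(n-1)/2$ in place of $(n-1)^2/4$ under the square root. For $n\ge3$ that
value is no larger, so it is covered as well.} In \cite[\S\S5 and 7]{KMV} the
exponent $\alpha$ is taken sufficiently small, and we make this explicit.

\begin{corA}
Let $g(t)$ be a flow as in Theorem \ref{exist}, with $0<\gamma<2+\mu$. Let
$\alpha\in(0,1)$ be so small that $\alpha<\mu$ and $\gamma-2+\alpha<\mu$. If
$\Ric(g)\in\cH^{k,\alpha}_{\gamma-2}$ with $k\ge1$, then
$\Ric(g(\cdot))\in\cH^{k,\alpha}_{\gamma-2}$ on $M\times[0,T]$.
\end{corA}

H\"older regularity of order $k+1$ includes the condition
$\Ric(g)\in\cH^{k+1,\alpha}_{\gamma-2}$. So the corollary contains
\cite[Theorem 7.10]{KMV} for every $k\ge0$, with one more derivative in the
conclusion.

\begin{proof}
The number $\delta=\gamma-2+\alpha$ lies in $(-2,\min\{\gamma,\mu\})$. By (i)
and Theorem \ref{ricci}, $\Ric\in\X_\delta(C^{k,\alpha})$. By (ii) we are done
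unless $0<\delta<\alpha$. In that case $\gamma>1$, so
$\alpha<\min\{\gamma,\mu\}$. For an orbifold, apply Theorem \ref{ricci} again,
with weight $\alpha$ and $E=C^{0,\alpha}$.

Otherwise (S) holds. Let $\pi$ be the projection onto multiples of $g$, and take
$\alpha<\ve<\min\{\gamma,\mu\}$. The operator $\bD_t$ commutes with the
projection onto multiples of $\bg$, so $[L,\pi]$ satisfies the bound
\eqref{error}. By Lemma \ref{interp}, $\Ric\in\X_\beta(C^\infty)$ for every
$\beta<0$. Therefore
\[
(\p_t+L)(\pi\Ric)=[L,\pi]\Ric=O(x^{\ve+\beta-2}).
\]
Choose $\beta$ with $\ve+\beta>\alpha$. Proposition \ref{linear} then gives
$\pi\Ric\in\X_\alpha(C^{0,\alpha})$, and (ii) applies.
\end{proof}

\end{document}
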